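\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\Wbar}{\overline{\mathsf{W}}}
\newcommand{\tr}{\mathrm{t}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\writhe}{\mathrm{wr}}
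\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Mil}{\operatorname{Mil}}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{A short proof of Maulik's theorem on stable pairs and the HOMFLY polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maulik proved that the framed stable pair invariants attached to a plane curve singularity compute the colored HOMFLY polynomials of its link. We give a short proof of this theorem, for arbitrary colors and with an explicit normalizing monomial, and deduce the Oblomkov--Shende formula. The main step is to view the stable pairs on both sides of the conifold flop as submodules of a single graded module. The flop formula then follows from two Koszul complexes and the binomial theorem. We use no Hall algebras, no DT/PT correspondence and no cabling formulas.
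\end{abstract}

\tableofcontents

\section{Introduction}

The Hilbert schemes of points on a plane curve singularity determine the HOMFLY polynomial of its link. This was predicted by Oblomkov and Shende \cite{OS}, and Diaconescu, Hua and Soibelman \cite{DHS} extended the prediction to colored invariants by means of stable pairs. Both statements are theorems of Maulik \cite{Maulik}; see \cite{Migliorini} for an exposition. The purpose of this paper is to prove them by elementary means.

\subsection{Hilbert schemes of a singular plane curve}

Let $C\subset\CC^2$ be a reduced curve through the origin, with link $\cL_C$ and Milnor number $\Mil(C)$. Let $C^{[n]}_0$ be the scheme of ideals of colength $n$ in $\cO_{C,0}$, let $m$ be the function giving the minimal number of generators of an ideal, and put
$$Z_C(v,s)=\sum_{n\geq0}s^{2n}\int_{C_0^{[n]}}(1-v^2)^m\,d\chi .$$
Integrals are always taken with respect to the topological Euler characteristic. We normalize the HOMFLY polynomial by
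$$v\,\sP(\cL_-)-v^{-1}\sP(\cL_+)=(s-s^{-1})\,\sP(\cL_0),\qquad \sP(\mathrm{unknot})=\frac{v-v^{-1}}{s-s^{-1}} .$$

\begin{thm}[Maulik]\label{thm1}
$\sP(\cL_C)=(v/s)^{\Mil(C)-1}Z_C(v,s)$.
\end{thm}

\subsection{Stable pairs with a colored framing}

A \emph{colored curve} is a curve $C$ as above with a partition, possibly empty, attached to each irreducible component. Write $\lambda^{(j)}$ for the $j$-th part of a partition $\lambda$. Let $F_j(x,y)$ be the product of the polynomials $f^{\lambda^{(j)}}$ over the components $\{f=0\}$ of $C$, where $\lambda$ is the color of the component.

Let $Y$ be the total space of $\cO(-1)^{\oplus2}$ over $\PP^1$, with zero section $E$. Fix a standard chart $(x,y,z)$, where $z$ is a coordinate on $\PP^1$. The equations $z^{j-1}F_j=0$, $j\geq1$, define a Cohen--Macaulay curve $\Gamma\subset Y$, with
$$\cO_\Gamma=\bigoplus_{j\geq1}z^{j-1}\,\CC[x,y]/(F_j).$$

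A stable pair consists of a pure one-dimensional sheaf $\cF$ and a map $\cO_Y\to\cF$ with cokernel of finite length. It is \emph{framed} if it is isomorphic to $\cO_Y\to\cO_\Gamma$ over $Y\setminus E$. A framed pair has two invariants: the multiplicity $r$ of $\cF$ along $E$, and the number $n=\chi(\overline{\cF})-\chi(\cO_{\overline\Gamma})$, computed on any projective compactification of $Y$. Let $\cP(r,n)$ be the moduli space of framed pairs with these invariants, and set
$$\sZ(C)=\sum_{r,n}\chi(\cP(r,n))\,Q^rq^n,\qquad \sZ'(C)=\frac{\sZ(C)}{\Pi(Q)},\qquad \Pi(Q)=\prod_{k\geq1}(1+q^kQ)^k .$$
Throughout the paper, the two sets of variables are related by
$$q=s^2,\qquad Q=-v^2 .$$

\subsection{Colored statement}

Let $C_i$ be the analytic branches of $C$ at the origin. Write $\mu_i$ for the color of $C_i$ and $\delta_i$ for its delta invariant. Let $\sW(C)$ be the colored HOMFLY polynomial of $\cL_C$, with the $i$-th component labelled by the transpose $\mu_i^\tr$; the definition is recalled in Section \ref{skein}. For partitions $\lambda,\nu$, put
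$$(\lambda,\nu)=\sum_j\lambda^{(j)}\nu^{(j)},\qquad n(\lambda)=\sum_j(j-1)\lambda^{(j)},\qquad \theta_\lambda=(-v)^{|\lambda|}s^{-2n(\lambda)-|\lambda|},$$
and define the signed monomial
$$\Theta(C)=\prod_i\theta_{\mu_i}^{\,1-2\delta_i}\ \prod_{i<j}q^{(C_i\cdot C_j)(\mu_i,\mu_j)} .$$

\begin{thm}\label{thm2}
For every colored curve $C$, we have $\sZ'(C)=\Theta(C)\,\sW(C)$.
\end{thm}

This is the main theorem of \cite{Maulik}, Theorem 1.2 there, where the monomial is left unspecified except in the uncolored case.

\subsection{Strategy and outline}

The only earlier proof we know is Maulik's, and we keep its plan. One flops $E$ and localizes to obtain a blowup identity for $\sZ'$, proves the same identity for links, and reduces to a node by resolution of singularities. The simplification lies in the proofs of the steps.

\begin{enumerate}
\item In \cite{Maulik}, the flop formula is obtained by passing to a compact Calabi--Yau threefold and adapting two Hall algebra arguments to framed objects: the flop formula of Calabrese \cite{Calabrese} and the DT/PT correspondence of Stoppa and Thomas \cite{ST}. We count instead pairs of submodules in two consecutive degrees of one graded module. Shifting the degrees by one changes the count by a single binomial factor, and the two limits are the stable pairs on $Y$ and on its flop.
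\item For links, \cite{Maulik} uses Puiseux expansions, cabling and splicing formulas, and a study of leading terms which controls the unknown monomials. With $\Theta(C)$ known in advance, all that is needed is that a blowup removes a full twist from a closed braid.
\item The case of a node, taken in \cite{Maulik} from the theory of the topological vertex, is here a single determinant.
\item The passage from Theorem \ref{thm2} to Theorem \ref{thm1} relies in \cite{Maulik} on the wall-crossing theorem of \cite{DHS}. That identity is a special case of the count in step 1.
\end{enumerate}

Several of the ideas come from elsewhere. The dual description of stable pairs goes back to Pandharipande and Thomas \cite{PT1,PT3}. Our sequence of moduli spaces is modelled on the chambers for the conifold studied by Nagao and Nakajima \cite{NN}, whose relation to quiver mutation was found by Chuang and Jafferis \cite{CJ}. The method of comparing two neighboring spaces is that used by Derksen, Weyman and Zelevinsky \cite{DWZ} to mutate $F$-polynomials. The role of the full twist, and the reduction to the unknot by linearity, are from \cite{Maulik}. The Schur function identity that results is a special case of one in \cite{KM}. The formula for the node is known \cite{ORV,PT2,JWY}; see also \cite{GY}. What we believe to be new is the module of Section \ref{module}, and its use to prove the flop formula.

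Apart from textbook material on local cohomology, plane curves and symmetric functions, we quote only the basic skein calculations in Proposition \ref{skeinfacts}.

Section \ref{pairs} proves the blowup identity for stable pairs. Section \ref{skein} fixes conventions for skein theory, and Section \ref{links} proves the blowup identity for links. Section \ref{proofs} treats the node and completes the proofs.

\subsection{Further directions}

Our comparison of neighboring spaces uses the Euler characteristics of Grassmannians, and does not apply as it stands to finer invariants. A counterexample to the homological refinement of Theorem \ref{thm1} proposed in \cite{ORS} has recently been announced by Su \cite{Su}. For related point counts over finite fields, a recursion along blowups is given by Oblomkov \cite{Oblomkov}.

\subsection{Notation}

The boxes of $\lambda$ are the pairs $\Box=(i,j)$ with $1\leq i\leq\lambda^{(j)}$, and $c(\Box)=i-j$. Put
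$$c(\lambda)=\sum_{(i,j)\in\lambda}(i-j)=n(\lambda^\tr)-n(\lambda),$$
$$h(\lambda)=\sum_{(i,j)\in\lambda}(i+j-1)=n(\lambda^\tr)+n(\lambda)+|\lambda| .$$
We evaluate symmetric functions at the sequences $\xi_\lambda=(q^{\,j-1/2-\lambda^{(j)}})_{j\geq1}$ and $\xi=\xi_\emptyset$. By the hook formula \cite[I.3]{Macdonald},
$$H_\lambda:=s^{-2n(\lambda)-|\lambda|}s_\lambda(\xi)=\prod_{\Box\in\lambda}\bigl(1-q^{\mathrm{hook}(\Box)}\bigr)^{-1}=H_{\lambda^\tr}.$$
For an integer $k$, we write $k_\pm=\max(\pm k,0)$.

\section{Blowup identity for stable pairs}\label{pairs}

In this section, we express $\sZ'(C)$ in terms of the singularities that remain after one blowup.

\subsection{Setup}\label{setup}

Choose linear coordinates in which no branch of $C$ is tangent to $x=0$, and blow up the origin. The strict transform of $C$ meets the exceptional curve at points $p_1,\dots,p_e$, all of which lie in the chart $(x,w)$ with $y=xw$. Let $B_k$ be the strict transform in this chart, with its inherited colors and with $p_k$ taken as origin. Let $A^\lambda$ be the line $x=0$ colored by $\lambda$, and put $D_k^\lambda=B_k\cup A^\lambda$. Let $m_i$ be the multiplicity of $C_i$, and let $\mu=\sum m_i\mu_i$, the sum being taken part by part. Thus $\mu^{(j)}$ is the multiplicity of $F_j$ at the origin.

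For an invariant $\sF$ of colored curves, let $\sF^\low$ denote its value at $Q=0$. The \emph{blowup identity} for $\sF$ is the following equality of Laurent series in $Q^{-1}$ over $\QQ((s))$:
\begin{equation}\label{blowup}
\sF(C)=\frac{q^{c(\mu)}Q^{|\mu|}}{\Pi(Q^{-1})}\sum_\lambda Q^{-|\lambda|}q^{h(\lambda)-(\lambda,\mu)}\,\sF^\low(A^\lambda)^{2-e}\prod_{k=1}^e\sF^\low(D_k^\lambda).
\end{equation}

\begin{prop}\label{blowupZ}
The blowup identity holds for $\sF=\sZ'$.
\end{prop}

To describe the flop, grade $R=\CC[a_1,a_2,b_1,b_2]$ by $\deg a_i=1$ and $\deg b_i=-1$. Let $\fa$ and $\fb$ be the linear spans of the $a_i$ and of the $b_i$. The conifold $X=\operatorname{Spec}R_0$ has its vertex at $\fm=\fa\fb R_0$, and its two small resolutions are
$$Y=(\CC^4\setminus V(\fa))/\CC^*=\operatorname{Proj}R_{\geq0},\qquad Y_-=(\CC^4\setminus V(\fb))/\CC^* .$$
Their exceptional curves $E$ and $E_-$ have the same complement $U=X\setminus\{\fm\}$. A graded $R$-module defines a sheaf on each resolution, and on both we write $\cO(k)$ for the sheaf of $R(k)$. We use the charts
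$$(x,y,z)=(a_1b_1,\,a_1b_2,\,a_2/a_1)\ \text{ on }Y,$$
$$(x,w,xz)=(a_1b_1,\,b_2/b_1,\,a_2b_1)\ \text{ on }Y_- .$$
The form $dx\wedge dy\wedge dz$ trivializes both canonical bundles.

Let $\Gamma'\subset Y_-$ be the closure of $\Gamma\cap U$. In the chart above,
$$\cO_{\Gamma'}=\bigoplus_j(xz)^{j-1}\,\CC[x,w]/(F'_j),\qquad F_j'=x^{-\mu^{(j)}}F_j(x,xw).$$
Define $\sZ_-(q,Q)$ in the same way as $\sZ(C)$, with $(Y_-,E_-,\Gamma')$ in place of $(Y,E,\Gamma)$. We will deduce Proposition \ref{blowupZ} from the flop formula.

\begin{prop}\label{flop}
$$\frac{\sZ(C)}{\Pi(Q)}=q^{c(\mu)}Q^{|\mu|}\,\frac{\sZ_-(q,Q^{-1})}{\Pi(Q^{-1})} .$$
\end{prop}

\subsection{Duality}

Everything in this subsection applies to $Y_-$ as well as to $Y$. Let $\cH$ be the local cohomology sheaf $\cH^2_{\Gamma\cup E}(\cO_Y)$. The local cohomology sheaves of lower degree vanish, so for a coherent sheaf $\cT$ supported on $\Gamma\cup E$ we have
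$$\cT^D:=\mathcal{E}xt^2(\cT,\cO_Y)=\mathcal{H}om(\cT,\cH).$$
In particular, $\cH$ has no zero-dimensional subsheaves. For a Cohen--Macaulay curve $\Delta$ supported on $\Gamma\cup E$, the dualizing sheaf $\omega_\Delta=\cO_\Delta^D$ is the part of $\cH$ killed by the ideal of $\Delta$. On pure one-dimensional sheaves, $D$ is an exact involution \cite[\S1.1]{HL}. By Serre duality, it changes the sign of $\chi$ when the support is proper.

\begin{lem}\label{dual}
The assignment $\cF\mapsto\cG=\cF^D$ is a bijection from stable pairs supported on $\Gamma\cup E$ to coherent subsheaves of $\cH$. The section has image $\cO_\Delta$ if and only if $\cG$ is a subsheaf of finite colength in $\omega_\Delta$. In that case $\omega_\Delta/\cG$ has the same length and support as $\cF/\cO_\Delta$.
\end{lem}

\begin{proof}
A section of $\cF=\cG^D$ is a map $\cG\to\cH$. At a generic point of $\Gamma\cup E$, the stalk of $\cH$ is the injective hull of the residue field, and $D$ is Matlis duality. So the section is generically surjective exactly when the map is generically injective, which by purity means injective. The other claims follow because $D$ exchanges sequences $0\to\cO_\Delta\to\cF\to\cT\to0$, where $\cT$ has finite length, with sequences $0\to\cG\to\omega_\Delta\to\mathcal{E}xt^3(\cT,\cO_Y)\to0$.
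\end{proof}

Thus framed pairs are the coherent subsheaves of $\cH$ that equal $\omega_\Gamma$ over $U$. Those with $r=0$ have $\Delta=\Gamma$, so the common value of $\sZ$ and $\sZ'$ at $Q=0$ is
\begin{equation}\label{punctual}
\sZ^\low(C)=\sum_{l\geq0}q^l\,\chi\{\cG\subset\omega_\Gamma:\ \omega_\Gamma/\cG\text{ has length $l$, supported at }0\}.
\end{equation}
This depends only on the colored formal germ of $C$.

\subsection{A graded module}\label{module}

Let $I\subset R_0$ be the ideal of elements of $\fm$ that vanish on $\Gamma$. Define graded $R$-modules
$$H=H^2_I(R),\qquad M=\{u\in H:\ \fm^jIu=0\text{ for }j\gg0\}.$$
The sheaf of $H$ on $Y$ is $\cH$. The sheaf $\cM$ of $M$ consists of the sections of $\cH$ that lie in $\omega_\Gamma$ over $U$. Hence framed pairs on $Y$ are the coherent subsheaves of $\cM$ that equal $\cM$ over $U$. The definition of $M$ involves only $\Gamma\cap U$, so \emph{the same module describes the framed pairs on $Y_-$.}

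\begin{lem}\label{koszul}
\begin{enumerate}
\item[(i)] The Koszul complexes
$$M_{k-1}\to M_k^{\oplus2}\to M_{k+1}\quad\text{and}\quad M_{k+1}\to M_k^{\oplus2}\to M_{k-1}$$
of $(a_1,a_2)$ and of $(b_1,b_2)$ are exact in the middle. The kernels on the left have dimensions $k_-$ and $k_+$ respectively.
\item[(ii)] $H$ has no $\fa$-power torsion in degrees $\geq-1$, no $\fb$-power torsion in degrees $\leq1$, and no $\fm$-power torsion in degrees $-1,0,1$.
\item[(iii)] Each $M_k$ is finitely generated over $R_0$.
\end{enumerate}
\end{lem}

\begin{proof}
The zero set of $I$ in $\CC^4$ consists of the planes $V(\fa)$, $V(\fb)$ and a $\CC^*$-bundle over $\Gamma\cap U$. It has codimension two, so $H^j_I(R)=0$ for $j<2$. Let $T$ be a finitely generated $R$-module killed by a power of $I$. The spectral sequence $\Ext^i(T,H^j_I(R))\Rightarrow\Ext^{i+j}(T,R)$ gives
\begin{equation}\label{edge}
\Hom(T,H)=\Ext^2(T,R),\qquad\Ext^1(T,H)\subset\Ext^3(T,R).
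\end{equation}

For $T=R/\fa R$, the left-hand sides are the first two cohomology groups of the Koszul complex of $H$. The right-hand sides are $(a_1a_2)^{-1}\CC[b_1,b_2]$, which has dimension $k_-$ in degree $k-1$, and $0$. This proves (i) for $\fa$ with $H$ in place of $M$. If $u\in H$ and $\fa u\subset M$, then $\fm u\subset M$ and so $u\in M$. The statement therefore passes to $M$. The case of $\fb$ is symmetric.

Taking limits in \eqref{edge}, we find that the torsion submodules in (ii) are
$$H^2_\fa(R)=(a_1a_2)^{-1}\CC[a_1^{-1},a_2^{-1},b_1,b_2],$$
its counterpart $H^2_\fb(R)$, and $H^2_\fm(R)$. By Mayer--Vietoris, the third is the direct sum of the first two. This gives (ii), and shows that $H^2_\fm(R)$ has finite dimension in each degree.

Finally, multiplication by generators of $I$ maps $M_k$ to a finite sum of copies of $H^2_\fm(R)_k$. The kernel is a graded piece of the finitely generated $R$-module $\Ext^2(R/IR,R)$. This gives (iii).
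\end{proof}

A \emph{lattice} in $M_k$ is an $R_0$-submodule $N$ that equals $M_k$ over $U$. By (iii), a lattice has finite colength, and the lattices of given colength form a projective Quot scheme. A lattice $N\subset M_k$ determines four others:
$$\fa N\subset(N:\fb)\subset M_{k+1},\qquad\fb N\subset(N:\fa)\subset M_{k-1}.$$
Here $(N:\fb)=\{u\in M_{k+1}:\fb u\subset N\}$, and similarly for $\fa$. Both $(N:\fb)/\fa N$ and $(N:\fa)/\fb N$ are killed by $\fm$.

We measure the size of lattices as follows. Let $N,N'$ be finitely generated $R_0$-modules of dimension at most one, identified over $U$. Extend them to a projective closure of $X$, in the same way at infinity, and let $[N:N']$ be the difference of the Euler characteristics. This number is independent of the extension, is additive in exact sequences, and equals $\dim N/N'$ when $N'\subset N$. The curves $\Gamma$ and $\Gamma'$ are finite over $X$, and provide two modules identified with $M_k$ over $U$:
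$$L_k=H^0(Y,\omega_\Gamma(k)),\qquad L'_k=H^0(Y_-,\omega_{\Gamma'}(k)).$$
For a lattice $N\subset M_k$, put $d(N)=[N:L_k]$ and $d'(N)=[N:L'_k]$.

\begin{lem}
For every lattice $N\subset M_k$,
\begin{gather}
d'(N)=d(N)+c(\mu)-k|\mu|,\label{dd}\\
d(\fa N)+d(N:\fa)=2d(N)+k_-,\label{da}\\
d(\fb N)+d(N:\fb)=2d(N)+k_+ .\label{db}
\end{gather}
The last two equations also hold with $d'$ in place of $d$.
\end{lem}

\begin{proof}
By Serre duality, $[L_k:L'_k]=[H^0(\cO_{\Gamma'}(-k)):H^0(\cO_\Gamma(-k))]$. After completion at $\fm$, the two modules on the right are free over $\CC[[x]]$. By Weierstrass division, they have bases
$$b_1^kw^{i-1}(xz)^{j-1}\quad\text{and}\quad a_1^{-k}y^{i-1}z^{j-1},\qquad(i,j)\in\mu .$$
The second element is $x^{i-j-k}$ times the first. Summing the exponents gives \eqref{dd}.

By Lemma \ref{koszul}(i), there is an exact sequence
$$0\to\CC^{k_-}\to(N:\fa)\to N^{\oplus2}\to\fa N\to0 .$$
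Over $U$ it agrees with $0\to L_{k-1}\to L_k^{\oplus2}\to L_{k+1}\to0$, which is exact because $a_1$ is invertible on $\Gamma$. This gives \eqref{da}. The same argument gives \eqref{db} for $d'$, since $b_1,b_2$ have no common zero on the affine curve $\Gamma'$. By \eqref{dd}, the difference $d'-d$ is an affine function of the degree, so each equation holds for both.
\end{proof}

\subsection{Mutation}

Call lattices $N_k\subset M_k$ and $N_{k+1}\subset M_{k+1}$ \emph{compatible} if
$$\fa N_k\subset N_{k+1},\qquad\fb N_{k+1}\subset N_k .$$
Their \emph{type} is the pair of integers $(r,n)$ such that $d(N_j)=jr-n$ for $j=k,k+1$. The compatible pairs of type $(r,n)$ form a projective scheme $\cX_k(r,n)$, and we set
$$\sZ_k=\sum_{r,n}\chi(\cX_k(r,n))\,Q^rq^n .$$

\begin{lem}\label{mutation}
With $t=q^kQ$, we have $(1+t^{-1})^{k_-}\,\sZ_k=(1+t)^{k_+}\,\sZ_{k-1}$.
\end{lem}

\begin{proof}
We write both series as integrals over the lattices $N\subset M_k$. In either series, a pair of type $(r,n)$ with $N_k=N$ has weight $Q^rq^n=q^{-d(N)}t^r$. Put
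$$\epsilon(N)=2d(N)-d(\fa N)-d(\fb N).$$

The lattices $N_{k+1}$ compatible with $N$ correspond to arbitrary linear subspaces of $(N:\fb)/\fa N$, since $\fm$ kills this quotient. By \eqref{db}, the quotient has dimension $\epsilon(N)+k_+$. The Euler characteristic of a Grassmannian is a binomial coefficient, so
\begin{equation}\label{integral}
\sZ_k=\int q^{-d(N)}\,t^{\,d(\fa N)-d(N)}\,(1+t)^{\epsilon(N)+k_+}\,d\chi .
\end{equation}
Likewise, the compatible $N_{k-1}$ correspond to subspaces of $(N:\fa)/\fb N$. By \eqref{da}, this has dimension $\epsilon(N)+k_-$, and the least value of $r$ is $d(N)-d(N:\fa)=d(\fa N)-d(N)-k_-$. Hence
$$\sZ_{k-1}=\int q^{-d(N)}\,t^{\,d(\fa N)-d(N)-k_-}\,(1+t)^{\epsilon(N)+k_-}\,d\chi .$$
The lemma follows on comparing the integrands.
\end{proof}

\subsection{Proof of Proposition \ref{flop}}

It remains to identify the limits of $\sZ_k$ as $k\to\pm\infty$.

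\begin{lem}\label{limit}
If $k\geq\max(0,\,n+d(M_0))$, then $\chi(\cX_k(r,n))=\chi(\cP(r,n))$.
\end{lem}

\begin{proof}
Let $\cG\subset\cM$ be a framed pair, with invariants $r(\cG)$ and $n(\cG)$. Let $N_j(\cG)\subset M_j$ be the lattice of elements that define sections of $\cG(j)$. Consecutive lattices in this sequence are compatible, and $N_{j-1}(\cG)=(N_j(\cG):\fa)$.

By Lemma \ref{koszul}(ii), $M_j$ injects into $H^0(\cM(j))$ for $j\geq0$. So by Serre's theorem, any finitely generated graded $R_{\geq0}$-submodule of $M$ with sheaf $\cG$ agrees in large degree $j$ with both $N_j(\cG)$ and $H^0(\cG(j))$. Take $\Delta$ as in Lemma \ref{dual}, let $l$ be the length of $\omega_\Delta/\cG$, and let $\cK$ be the kernel of $\cO_\Delta\to\cO_\Gamma$. Then $\omega_\Delta/\omega_\Gamma=\cK^D$ and $n(\cG)=\chi(\cK)+l$. Therefore
\begin{equation}\label{asymptotic}
d(N_j(\cG))=\chi(\cK^D(j))-l=j\,r(\cG)-n(\cG)\qquad\text{for }j\gg0 .
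\end{equation}

Now consider any sequence of lattices $N_j$ in which consecutive terms are compatible, and let $(r_j,n_j)$ be the type of $(N_j,N_{j+1})$. For $j\geq1$, the definition of the type and \eqref{da} give
\begin{equation}\label{jump}
\frac{n_j-n_{j-1}}{j}=r_j-r_{j-1}=\dim\frac{N_{j+1}}{\fa N_j}-\dim\frac{(N_j:\fa)}{N_{j-1}} .
\end{equation}
In particular, if $n_j\neq n_{j-1}$, then they differ by at least $j$.

For the sequence $N_j(\cG)$, the last term of \eqref{jump} vanishes. By \eqref{asymptotic}, $n_j$ then increases weakly from $n_0\geq-d(M_0)$ to $n(\cG)$. In particular, $n(\cG)\geq-d(M_0)$ for every $\cG$. If $\cG\in\cP(r,n)$, the total increase is at most $k$, so \eqref{jump} is zero for $j>k$. Hence $(N_k(\cG),N_{k+1}(\cG))$ has type $(r,n)$, and $N_{j+1}(\cG)=\fa N_j(\cG)$ for $j>k$. We obtain an injection $\cP(r,n)\to\cX_k(r,n)$.

Conversely, extend a point $(N_k,N_{k+1})$ of $\cX_k(r,n)$ by setting $N_{j+1}=\fa N_j$ for $j>k$. The module $\bigoplus_{j\geq k}N_j$ defines a framed pair $\cG$, and $N_j=N_j(\cG)$ for $j\gg0$. This time the first dimension in \eqref{jump} vanishes for $j>k$, so $n_j$ decreases weakly from $n$ to $n(\cG)\geq-d(M_0)$. The total change is again at most $k$, so \eqref{jump} is zero for $j>k$. Thus $\cG\in\cP(r,n)$, and $N_{j-1}=(N_j:\fa)$ for $j>k$. Descending induction gives $N_j=N_j(\cG)$ for all $j\geq k$, so our injection is a bijection.

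Its inverse takes the subsheaf generated by $N_{k+1}$ and dualizes it. By generic flatness, these operations commute with base change on the strata of some finite stratification of $\cX_k(r,n)$. The inverse is a morphism on each stratum, and so preserves Euler characteristics.
\end{proof}

Thus $\sZ_k\to\sZ(C)$ coefficientwise as $k\to\infty$. The lemma also applies to $Y_-$, if we exchange $\fa$ with $\fb$, reverse the grading, and use $d'$ in place of $d$. By \eqref{dd}, a pair of type $(r,n)$ satisfies
$$d'(N_j)=(-j)(|\mu|-r)-(n-c(\mu)).$$
Hence $\sZ_k\to q^{c(\mu)}Q^{|\mu|}\sZ_-(q,Q^{-1})$ as $k\to-\infty$.

On the other hand, \eqref{integral} shows that $\sZ_0$ lies in $\ZZ[Q^{\pm1}]((q))$. By Lemma \ref{mutation}, the two limits are $\Pi(Q)\,\sZ_0$ and $\Pi(Q^{-1})\,\sZ_0$. This proves Proposition \ref{flop}, together with the formula
\begin{equation}\label{middle}
\sZ'(C)=\sZ_0 .
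\end{equation}

\subsection{Proof of Proposition \ref{blowupZ}}

We evaluate $\sZ_-$ by localization, as in \cite{Maulik}. The surface $S=\{a_2=0\}\subset Y_-$ is the blowup of the plane, and $Y_-$ is the total space of $\cO_S(E_-)$. Scaling the fibers preserves $\Gamma'$. To compute Euler characteristics, we may therefore restrict to the pairs whose curve $\Delta$ is invariant under this action.

Let $\Phi_j\subset S$ be the strict transform of the divisor of $F_j$, so that $\Phi_j\cdot E_-=\mu^{(j)}$. Each weight space of $\cO_\Delta$ is pure, and is thus a line bundle on an effective divisor in $S$. These divisors decrease with the weight. So the invariant curves are indexed by partitions $\lambda$, with
$$\cO_\Delta=\bigoplus_{j\geq1}\cO_{\Phi_j+\lambda^{(j)}E_-}\bigl(-(j-1)E_-\bigr).$$
The kernel of $\cO_\Delta\to\cO_{\Gamma'}$ is filtered by the sheaves $\cO_{E_-}(-\Phi_j-(i+j-2)E_-)$ for $(i,j)\in\lambda$, of Euler characteristic $i+j-1-\mu^{(j)}$. The pair $\cO\to\cO_\Delta$ therefore has $r=|\lambda|$ and $n=h(\lambda)-(\lambda,\mu)$.

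By Lemma \ref{dual}, the framed pairs with curve $\Delta$ are given by the finite length quotients of $\omega_\Delta$ supported on $E_-$. Such a quotient splits according to its support. By \eqref{punctual}, the point $p_k$ contributes $\sZ^\low(D_k^\lambda)$, and any other point contributes $V=\sZ^\low(A^\lambda)$. The space of $l$-element subsets of $E_-\setminus\{p_1,\dots,p_e\}$ has Euler characteristic $\binom{2-e}{l}$, so the other points together contribute $\sum_l\binom{2-e}{l}(V-1)^l=V^{2-e}$. We conclude that
$$\sZ_-(q,Q)=\sum_\lambda Q^{|\lambda|}q^{h(\lambda)-(\lambda,\mu)}\,\sZ^\low(A^\lambda)^{2-e}\prod_k\sZ^\low(D_k^\lambda).$$
Substituting this into Proposition \ref{flop} gives \eqref{blowup}.\qed

\section{Skein theory}\label{skein}

In this section, we define the colored HOMFLY polynomial, with the conventions of \cite{Maulik}, and list the facts about it that we use.

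\subsection{Definitions}

The framed HOMFLY skein of a surface is spanned by oriented link diagrams up to regular isotopy, modulo the relation $\cL_+-\cL_-=(s-s^{-1})\cL_0$. Removing a positive curl gives a factor $v^{-1}$, and removing a trivial circle gives a factor $(v^{-1}-v)/(s-s^{-1})$. We take coefficients in $\QQ(s)[v^{\pm1}]$. A diagram $\cL$ in the plane reduces to a scalar $\langle\cL\rangle$.

Let $\cC_+$ be the span of the closed braids in the skein of the annulus, or equivalently of the solid torus. It is a ring, the product placing closed braids in parallel solid tori. A positive full twist of the solid torus induces an operator $\tau$ on $\cC_+$. Let $Q_\lambda\in\cC_+$ be the closure of a primitive idempotent of type $\lambda$ in the Hecke algebra on $|\lambda|$ strands.

A component of a framed link is \emph{decorated} by an element of $\cC_+$ by inserting that element in a tubular neighborhood. Raising the framing by one applies $\tau$ to the decoration. The invariant $\sW(C)$ is the value of $\cL_C$ when every component has framing zero and the $i$-th is decorated by $Q_{\mu_i^\tr}$. Comparison of the skein relations gives $\sP(\cL)=(-1)^{|\cL|}v^{\writhe}\langle\cL\rangle$, for a diagram with $|\cL|$ components and writhe $\writhe$. So if all colors are $(1)$, then
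\begin{equation}\label{uncolored}
\sP(\cL_C)=(-1)^{|\cL_C|}v^{2\,\lk}\,\sW(C),\qquad\lk=\sum_{i<j}C_i\cdot C_j .
\end{equation}

\subsection{Basic calculations}

Write $\langle f,g\rangle$ for the value of the positive Hopf link whose components have framing zero and are decorated by $f$ and $g$. This pairing is symmetric.

\begin{prop}\label{skeinfacts}
\begin{enumerate}
\item[(i)] \textup{\cite{Lukac}} The map $s_\lambda\mapsto Q_\lambda$ is an isomorphism from the ring of symmetric functions to $\cC_+$.
\item[(ii)] \textup{\cite{AM}} $\tau Q_\lambda=v^{-|\lambda|}q^{c(\lambda)}Q_\lambda$.
\item[(iii)] \textup{\cite{ML}} $\displaystyle\langle Q_\lambda\rangle=\prod_{\Box\in\lambda}\frac{v^{-1}s^{c(\Box)}-vs^{-c(\Box)}}{s^{\mathrm{hook}(\Box)}-s^{-\mathrm{hook}(\Box)}}$.
\item[(iv)] \textup{\cite{ML}} The ratio $\langle Q_\lambda,Q_\nu\rangle/\langle Q_\lambda\rangle$ is the value of $s_\nu$ when the $k$-th power sum is specialized to
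$$\frac{v^{-k}-v^k}{s^k-s^{-k}}+v^{-k}(s^k-s^{-k})\sum_{\Box\in\lambda}q^{kc(\Box)} .$$
\end{enumerate}
\end{prop}

It is convenient to compose (i) with the automorphism that multiplies the $k$-th power sum $\mathsf p_k$ by $-v^k$. \emph{From now on we identify $s_\lambda$ with $(-v)^{|\lambda|}Q_{\lambda^\tr}$.} This is still a ring isomorphism. The specialization giving $\langle s_\lambda,\,\cdot\,\rangle/\langle s_\lambda\rangle$ becomes $\mathsf p_k\mapsto\mathsf p_k(\xi_\lambda)-v^{2k}\mathsf p_k(\xi)$. For a symmetric function $f$ with coefficients in $\QQ(s)$, the pairing $\langle s_\lambda,f\rangle$ is thus a polynomial in $Q$, and we have
\begin{gather}
\tau s_\lambda=t_\lambda s_\lambda,\qquad t_\lambda=v^{-|\lambda|}q^{-c(\lambda)},\label{twist}\\
\langle s_\lambda\rangle=s_\lambda(\xi)\prod_{\Box\in\lambda}(1+q^{c(\Box)}Q),\label{unknot}\\
\langle s_\lambda,f\rangle\big|_{Q=0}=s_\lambda(\xi)\,f(\xi_\lambda).\label{hopf}
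\end{gather}

\section{Blowup identity for links}\label{links}

In this section, we put $\Wbar(C)=\Theta(C)\,\sW(C)$ and prove the counterpart of Proposition \ref{blowupZ}.

\begin{prop}\label{blowupW}
The blowup identity holds for $\sF=\Wbar$.
\end{prop}

The facts about plane curves used below are classical; see \cite{Wall}.

\subsection{Closed braids}

Let $B$ be a colored curve not containing the line $x=0$, with branches of colors $\mu_i$ and delta invariants $\delta_i$. Let $m_i$ be the intersection number of the $i$-th branch with that line, and put $\mu_B=\sum m_i\mu_i$. For the curves of Section \ref{setup}, these numbers $m_i$ are the multiplicities defined there, and $\mu=\mu_C=\sum_k\mu_{B_k}$.

As $x$ runs around a small circle, the nearby points of $B$ trace out a closed braid, whose $i$-th component has $m_i$ strands. This closed braid is the link of $B$, and its axis is the link of the line $x=0$. Give each component framing zero in $S^3$, decorate it by $Q_{\mu_i^\tr}$, and multiply by $\Theta(B)$. We obtain an element $f_B\in\cC_+$ with $\langle f_B\rangle=\Wbar(B)$.

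\begin{lem}\label{axis}
The symmetric function $f_B$ is homogeneous of degree $|\mu_B|$, with coefficients in $\QQ(s)$. Moreover,
$$\Wbar^\low(B\cup A^\lambda)=q^{(\lambda,\mu_B)}H_\lambda\,f_B(\xi_\lambda),\qquad\Wbar^\low(A^\lambda)=H_\lambda .$$
\end{lem}

\begin{proof}
With the blackboard framing, the decorated braid is the closure of an element of a Hecke algebra over $\QQ(s)$. This algebra is split semisimple, and closure kills commutators. So the closure is a $\QQ(s)$-linear combination of the $Q_\nu$ with $|\nu|=|\mu_B|$.

The writhe of the component given by a branch $\{g=0\}$ is the order in $x$ of the discriminant of $g$. This is the intersection number of $g$ and $\partial_yg$, which is $2\delta_i+m_i-1$. Passing to framing zero and multiplying by $\Theta(B)$ therefore introduces $v$ to the power
$$\sum_i|\mu_i|\bigl((2\delta_i+m_i-1)+(1-2\delta_i)\bigr)=|\mu_B| .$$
Since $v^{|\nu|}Q_\nu=\pm s_{\nu^\tr}$, the first claim follows.

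Adding $A^\lambda$ to $B$ multiplies $\Theta$ by $\theta_\lambda q^{(\lambda,\mu_B)}$, and $\theta_\lambda Q_{\lambda^\tr}=s^{-2n(\lambda)-|\lambda|}s_\lambda$. Hence
$$\Wbar(B\cup A^\lambda)=q^{(\lambda,\mu_B)}s^{-2n(\lambda)-|\lambda|}\langle s_\lambda,f_B\rangle ,$$
and we apply \eqref{hopf}. The last formula is the case where $B$ is empty.
\end{proof}

\begin{lem}\label{fulltwist}
In the setting of Section \ref{setup}, we have $f_C=t_\mu^{-1}\,\tau(f_{B_1}\cdots f_{B_e})$.
\end{lem}

\begin{proof}
For small $x$, the points $(x,w)$ of the strict transform cluster around $p_1,\dots,p_e$. They trace out the closed braids of the $B_k$, lying in parallel solid tori. The map $(x,w)\mapsto(x,xw)$ is a positive full twist, and carries this product to the closed braid of $C$. It raises the framing of a component with $m_i$ strands by $m_i^2$. Therefore $f_C=\kappa\,\tau(f_{B_1}\cdots f_{B_e})$, where
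$$\kappa=\frac{\Theta(C)}{\prod_k\Theta(B_k)}\prod_it_{\mu_i}^{-m_i^2}.$$
Blowing up lowers $2\delta_i$ by $m_i^2-m_i$, and lowers $C_i\cdot C_j$ by $m_im_j$. From the definitions, $\prod_i\theta_{\mu_i}^{m_i}=\theta_\mu$. Also $\theta_\lambda t_\lambda=(-s)^{-(\lambda,\lambda)}$, since $(\lambda,\lambda)=2n(\lambda^\tr)+|\lambda|$. Hence
\[\kappa=\prod_i\theta_{\mu_i}^{m_i}(\theta_{\mu_i}t_{\mu_i})^{-m_i^2}\prod_{i<j}q^{m_im_j(\mu_i,\mu_j)}=\theta_\mu\,(-s)^{(\mu,\mu)}=t_\mu^{-1}.\qedhere\]
\end{proof}

\subsection{Proof of Proposition \ref{blowupW}}

We claim that every symmetric function $f$ over $\QQ(s)$, homogeneous of degree $l$, satisfies
\begin{equation}\label{cauchy}
v^l\langle\tau f\rangle=\frac{Q^l}{\Pi(Q^{-1})}\sum_\lambda Q^{-|\lambda|}s_{\lambda^\tr}(\xi)\,s_\lambda(\xi)\,f(\xi_\lambda).
\end{equation}
By linearity we may take $f=s_\nu$. The symmetry of \eqref{hopf} gives $s_\lambda(\xi)s_\nu(\xi_\lambda)=s_\nu(\xi)s_\lambda(\xi_\nu)$. By the dual Cauchy identity, the sum over $\lambda$ is then
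$$s_\nu(\xi)\prod_{i,j\geq1}\bigl(1+q^{\,i+j-1-\nu^{(j)}}Q^{-1}\bigr)=s_\nu(\xi)\,\Pi(Q^{-1})\prod_{\Box\in\nu}\bigl(1+q^{-c(\Box)}Q^{-1}\bigr).$$
By \eqref{unknot}, the right-hand side of \eqref{cauchy} equals $q^{-c(\nu)}\langle s_\nu\rangle$. By \eqref{twist}, so does the left-hand side.

Now take $f=f_{B_1}\cdots f_{B_e}$. Lemmas \ref{fulltwist} and \ref{axis} give
$$\Wbar(C)=q^{c(\mu)}v^{|\mu|}\langle\tau f\rangle,\qquad f(\xi_\lambda)=q^{-(\lambda,\mu)}H_\lambda^{-e}\prod_k\Wbar^\low(D_k^\lambda).$$
Since $s_{\lambda^\tr}(\xi)s_\lambda(\xi)=q^{h(\lambda)}H_\lambda^2$, equation \eqref{cauchy} becomes \eqref{blowup}.\qed

\begin{remark}
For the cusp $y^2=x^3$ with color $(1)$, we have $\mu=(2)$ and $f_{B_1}=q^{-1}s_{(2)}-s_{(1,1)}$. Lemma \ref{fulltwist} gives $\Wbar(C)=(1+Q)(1+q^2+qQ)/(1-q)$, in agreement with the count of monomial ideals in $\CC[[t^2,t^3]]$.
\end{remark}

\section{Proof of the theorems}\label{proofs}

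In this section, we compute $\sZ^\low$ for a node and then combine the two blowup identities.

\subsection{The node}

\begin{lem}\label{node}
If $C$ is smooth or nodal at the origin, then $\sZ^\low(C)=\Wbar^\low(C)$ for all colors.
\end{lem}

\begin{proof}
A branch with empty color affects neither side, and both sides depend only on the germ. So we may take $F_j=x^{\nu^{(j)}}y^{\lambda^{(j)}}$. Write $V_{\lambda\nu}$ for $\sZ^\low(C)$. By Lemma \ref{axis}, we must show that
\begin{equation}\label{twoleg}
V_{\lambda\nu}=H_\lambda\,q^{(\lambda,\nu)-n(\nu)-|\nu|/2}\,s_\nu(\xi_\lambda).
\end{equation}

Fix $l\geq1$ at least as large as the number of parts of $\lambda$ and of $\nu$. We have
$$\omega_\Gamma=\bigoplus_{j=1}^lz^{-j}\,F_j^{-1}\CC[x,y]\big/\CC[x,y],$$
where $z$ acts by the natural inclusions and kills the first summand. By torus localization, \eqref{punctual} counts the monomial submodules of $\omega_\Gamma$. These are the chains $\CC[x,y]\subset J_l\subset\dots\subset J_1$ of monomial fractional ideals, with $J_j$ of finite colength in $F_j^{-1}\CC[x,y]$.

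Draw the staircase of $J_j$, a lattice path in $\RR^2$ with steps down and to the right, and translate it by $(j-l,j-l)$. Put
$$\alpha_j=\lambda^{(j)}+l-j,\qquad\beta_j=\nu^{(j)}+l-j .$$
The $j$-th path arrives along the vertical line with abscissa $-\beta_j$, and leaves along the horizontal line with ordinate $-\alpha_j$. The chain condition says exactly that the paths are pairwise disjoint and avoid the open positive quadrant.

A single path with parameters $\alpha,\beta$ encloses, together with its two asymptotes, a Young diagram $\pi$. We give it weight $q^{|\pi|-\alpha\beta}$. The path avoids the open quadrant when $\pi$ has at most $\beta$ columns of height greater than $\alpha$. Separating these columns from the rest, we find that the total weight of such paths is
$$g(\alpha,\beta)=\frac{q^{-\alpha\beta}\,h_\beta(1,q^{\alpha+1},q^{\alpha+2},\dots)}{(1-q)\cdots(1-q^\alpha)}=\frac{h_\beta(q^{-\alpha},q,q^2,\dots)}{(1-q)\cdots(1-q^\alpha)},$$
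where $h_\beta$ is the complete symmetric function.

For large $K$, the part of $(-\infty,K]^2$ above the path has area $K^2+K(\alpha+\beta)+\alpha\beta-|\pi|$. This area is a sum over the horizontal steps, so exchanging the tails of two paths preserves the product of their weights. Paths with distinct asymptotes meet in finitely many vertices, and the Lindstr\"om--Gessel--Viennot involution \cite{GV} gives
$$q^{-\sum\alpha_j\beta_j}\,V_{\lambda\nu}=\det\bigl(g(\alpha_i,\beta_j)\bigr)_{1\leq i,j\leq l}.$$

Let $\eta=(q^{-\alpha_1},\dots,q^{-\alpha_l},q,q^2,\dots)=q^{1/2-l}\xi_\lambda$. If $e_k^{(i)}$ is the $k$-th elementary symmetric function of the $q^{-\alpha_j}$ with $j\neq i$, then
$$h_\beta(q^{-\alpha_i},q,q^2,\dots)=\sum_{k=0}^{l-1}(-1)^ke_k^{(i)}\,h_{\beta-k}(\eta).$$
So our matrix is the product of a matrix independent of $\nu$ and the Jacobi--Trudi matrix of $s_\nu(\eta)$. It follows that
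$$V_{\lambda\nu}/V_{\lambda\emptyset}=q^{\sum\alpha_j\nu^{(j)}}s_\nu(\eta)=q^{(\lambda,\nu)-n(\nu)-|\nu|/2}\,s_\nu(\xi_\lambda).$$
Taking $\lambda=\emptyset$ gives $V_{\emptyset\nu}=H_\nu$. By symmetry $V_{\lambda\emptyset}=H_\lambda$, and \eqref{twoleg} follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

We use induction on the number of blowups needed to give the total transform of the germ of $C$ normal crossings. By Propositions \ref{blowupZ} and \ref{blowupW}, it is enough to know that $\sZ^\low=\Wbar^\low$ for all the curves $A^\lambda$ and $D_k^\lambda$. For $A^\lambda$, this is Lemma \ref{node}. If $C$ is smooth or nodal, then every $D_k^\lambda$ is a node, and the lemma applies again. Otherwise every $D_k^\lambda$ needs fewer blowups than $C$. The theorem then holds for $D_k^\lambda$ by induction, and we set $Q=0$.\qed

\subsection{Proof of Theorem \ref{thm1}}

Let all colors be $(1)$. We first recover the identity $\sZ'(C)=Z_C$ of \cite{DHS}. In this case $\Gamma=C$ embeds in $X$, with ideal $I$. By Lemma \ref{koszul}(ii), $I$ kills $M_0$. Therefore
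$$M_0=\Hom_{R_0}(\cO_C,H^2_I(R_0))=\Ext^2_{R_0}(\cO_C,R_0)\cong\cO_C,$$
since the affine hypersurfaces $X$ and $C$ have trivial dualizing sheaves. So the lattices $N\subset M_0$ are the points of the schemes $C_0^{[n]}$.

On $\Gamma$, the section $a_2$ vanishes and $a_1$ is invertible. Using Lemma \ref{koszul}(ii) again, we see that $a_2$ is zero and $a_1$ is injective on $M_{-1}$ and $M_0$. Moreover $a_1$ maps $L_k$ isomorphically to $L_{k+1}$. Hence
$$d(\fa N)=d(N),\qquad d(\fb N)=d(\fm N)=d(N)-m(N).$$
Equations \eqref{middle} and \eqref{integral} now give
$$\sZ'(C)=\int q^{-d(N)}(1+Q)^{m(N)}\,d\chi=q^{-d(M_0)}Z_C .$$
At $Q=0$, both $\sZ'(C)$ and $Z_C$ lie in $1+q\ZZ[[q]]$. So $d(M_0)=0$ and $\sZ'(C)=Z_C$.

Finally, $\Theta(C)=(-v/s)^{\sum(1-2\delta_i)}s^{2\,\lk}$. By Theorem \ref{thm2} and \eqref{uncolored},
$$\sP(\cL_C)=(v/s)^{\sum(2\delta_i-1)+2\,\lk}\,Z_C .$$
By Milnor's formula, the exponent is $\Mil(C)-1$.\qed

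\end{document}
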